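\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\kk}{\mathsf k}
\newcommand{\sw}{\mathsf w}
\newcommand{\sP}{\mathsf P}
\newcommand{\fr}{\mathfrak r}
\newcommand{\op}{\mathrm{op}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}

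\title{The sharp rate of convergence to the Chern--Simons--Schr\"odinger equation for almost-bosonic anyons of any radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ almost-bosonic anyons of radius $R\in[0,1]$, initially in a product state $\ph_0^{\otimes N}$ with $\ph_0\in H^2$. We prove that the Chern--Simons--Schr\"odinger equation describes their reduced density matrices with a trace-norm error of exact order $N^{-1}+R^2$. This holds for every nonzero coupling, every such $\ph_0$ and every bounded time interval. No relation between $N$ and $R$ is needed, and point-like anyons are included. If $|x|^2\ph_0\in L^2$, the estimate is uniform over all times.
\end{abstract}

\section{Introduction}
\subsection{General Introduction}

Identical particles in the plane may acquire any phase $e^{\ii\pi\alpha}$ under exchange. Such anyons can be modelled as bosons, each carrying a magnetic flux $2\pi\alpha$ spread over a disc of radius $R\ge0$. When $\alpha$ is of order $1/N$, one expects a condensate governed by the Chern--Simons--Schr\"odinger (CSS) theory of Jackiw and Pi \cite{JP}. For ground states and subexponential radii this was justified in \cite{LR,Gi,Vi}. Ataei, Lundholm and Girardot \cite{ALG} computed the energy of correlated trial states and found an additional local interaction at smaller radii.

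The dynamical problem was first treated by Girardot and Lee \cite{GL}. They derived the CSS equation from product states with $\ph_0\in H^2$, with a logarithmic rate, for small coupling, short times and $R\gtrsim(\log N)^{-1/2+\varepsilon}$. Lee and Triay \cite{LT} recently treated all couplings in the regime $R=e^{-aN}$, with $a>0$ fixed. For product states with $\ph_0\in H^4$, they bound the trace-norm error by $C\exp(e^{Ct})\sqrt{\log N/N}$.

The purpose of this paper is to find the true size of the error, for all radii at once. For bosons with a mean-field potential the optimal rate $1/N$ is known from \cite{CLS,MPP}, and bounds that are uniform in time were obtained at weak coupling in \cite{DL}.

\subsection{The Anyon Gas}

Let $x^\perp=(-x_2,x_1)$ and
\[
K_R(x)=\frac{x^\perp}{\max(|x|,R)^2},\qquad\text{so that}\quad K_R=K_0*\frac{\one_{B(0,R)}}{\pi R^2}\quad\text{for }R>0 .
\]
For $\beta\in\R$, the Hamiltonian on $L^2_{\rm sym}(\R^{2N})$ is
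\begin{equation}
H_{N,R}=\sum_{j=1}^N\Big(-\ii\nabla_j+\alpha\sum_{l\ne j}K_R(x_j-x_l)\Big)^2,\qquad \alpha=\frac{\beta}{N-1}.
\end{equation}
For extended anyons, $R>0$, it is self-adjoint on $H^2$. For point-like anyons, $R=0$, we take the Friedrichs extension from smooth functions supported away from the diagonals $x_j=x_l$.

\subsection{The Dynamics}

Let $\Psi_N(t)=e^{-\ii tH_{N,R}}\ph_0^{\otimes N}$, and let $\gamma_N^{(k)}(t)$ be its $k$-particle reduced density matrix, with trace one.

\begin{definition}[\textbf{Chern--Simons--Schr\"odinger equation}]
Given $\phi\in H^2(\R^2)$, set
\[
\rho=|\phi|^2,\qquad A=K_R*\rho,\qquad D=\nabla+\ii\beta A,\qquad J=\im(\bar\phi D\phi).
\]
The equation $\mathrm{CSS}(R,g)$ is
\begin{equation}\label{eq:css}
\ii\partial_t\phi=h_R[\phi]\phi,\qquad h_R[\phi]=-D^2-2\beta K_R*J+2g\rho .
\end{equation}
The convolution of two vector fields includes their scalar product.
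\end{definition}

The equation derived in \cite{GL} is $\mathrm{CSS}(0,0)$. In general the cubic coefficient must be
\begin{equation}
g_{N,R}=2\pi\beta\tanh\Big(\alpha\log\frac1R\Big),\qquad g_{N,0}=2\pi|\beta| ,
\end{equation}
which is the finite-$N$ form of the constant in \cite{ALG,LT}.

\subsection{Main Theorem}

\begin{theorem}[\textbf{Sharp rate of convergence to CSS}]\label{thm:main}
Let $\beta\in\R$, $k\in\mathbb N$, $0<T<\infty$, and let $\ph_0\in H^2(\R^2)$ be normalized in $L^2$. For $N\ge\max(k,2)$ and $R\in[0,1]$, let $\ph_t$ solve $\mathrm{CSS}(0,g_{N,R})$ with datum $\ph_0$, and set
\[
\mathcal D_{N,R}(T)=\sup_{|t|\le T}\Tr\Big|\gamma_N^{(k)}(t)-|\ph_t\rangle\langle\ph_t|^{\otimes k}\Big| .
\]
There are $C,c>0$, depending only on $\beta,\ph_0,k,T$, such that the following holds.
\begin{enumerate}
\item[(i)] For all such $N$ and $R$,
\[
\mathcal D_{N,R}(T)\le C\Big(\frac1N+R^2\Big).
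\]
\item[(ii)] If $|x|^2\ph_0\in L^2$, then (i) holds with $C$ independent of $T$.
\item[(iii)] If $\beta\ne0$ and $N^{-1}+R\le c$, then
\[
\mathcal D_{N,R}(T)\ge c\Big(\frac1N+R^2\Big).
\]
\end{enumerate}
\end{theorem}

In particular the error is of order $1/N$ throughout the range $0\le R\le N^{-1/2}$, which contains the regime of \cite{LT}.

\begin{remark}
For $R>0$ we have $g_{N,R}\le C|\log R|/N$. By Theorem~\ref{thm:wp}, the equation $\mathrm{CSS}(0,0)$ is therefore accurate up to $C(R^2+(1+|\log R|)/N)$. So the conclusion of \cite{GL} holds for all $\beta$ and $T$, as soon as $R\to0$ and $|\log R|=o(N)$.
\end{remark}

\begin{remark}
The two errors have different origins. The term $R^2$ disappears if one compares with $\mathrm{CSS}(R,g_{N,R})$ for small $R$; see \eqref{eq:smeared}. The term $1/N$ comes from the depletion of the condensate, and no other choice of orbital removes it; see \eqref{eq:depl}.
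\end{remark}

\begin{remark}
We treat product initial states only. The result of \cite{LT} also covers general condensed states with the correct energy, and we do not recover that part of it. We do not know whether the weight in (ii) is necessary.
\end{remark}

\subsection{Strategy of the Proof}
\subsubsection{Structure of the Paper}

In the tradition of Hepp \cite{He}, we construct an approximate solution of the $N$-body equation, with error $O(N^{-1/2})$ in norm. Up to the same error, it has an even number of particles outside the condensate. As in \cite{CLS,MPP}, parity then gives the rate $1/N$ for density matrices.

Section~\ref{sec:useful} uses the pseudo-conformal transformation, a known symmetry of CSS \cite{JP}, to trade infinite time for a shrinking radius. It also solves the two-body scattering problem. Section~\ref{sec:css} contains the one-body theory.

In Section~\ref{sec:corr} we conjugate $H_{N,R}$ by a Jastrow factor. Non-unitary conjugations of this kind are classical in the perturbation theory of anyons \cite{Ou}. Our factor has a range independent of $N$, and it is centered at the condensate density, like the modulated Gibbs weights of \cite{BJW}. The resulting quadratic generator is not self-adjoint.

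Section~\ref{sec:pairs} solves its dynamics through a nonlinear equation for the pair function, an idea going back to \cite{Wu,GMM}. Two logarithmic losses must then be avoided. The pair function is only controlled just below $H^1$, which we compensate by local smoothing. The three-body potential just fails to be square integrable, which we compensate by a cubic correction; compare \cite{COS}. Part (iii) is proved in Appendix~\ref{app:sharp}.

\subsubsection{Notations and Basic Inequalities}

We write $\|\cdot\|$ for $L^2$ norms, $\|\cdot\|_p$ for $L^p$ norms, and a dot for $\partial_t$. A kernel $u(x,y)$ is identified with an operator. Thus $\|u\|$ is its Hilbert--Schmidt norm, $\|u\|_\op$ its operator norm, $\bar u$ its conjugate and $u^{\mathsf T}$ its transpose. For a symmetric function of several particles we put $\|\psi\|_{H^\sigma}=\|(1-\Delta_1)^{\sigma/2}\psi\|$. This controls the Sobolev norm in any three of the particles. Constants never depend on $N$, $R$, $t$, or $g\in[0,2\pi|\beta|]$.

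The Hardy--Littlewood--Sobolev and Young inequalities give
\begin{equation}\label{eq:HLS}
\Big\|\frac{f(x)f'(y)}{|x-y|}\Big\|_\op\le C\|f\|_4\|f'\|_4,\qquad
\Big\|\frac{f(x)f'(y)}{|x-y|}\one_{|x-y|<d}\Big\|_\op\le Cd^{1/2}\|f\|_4\|f'\|_\infty .
\end{equation}
We use Hardy's inequality $\||x|^{-\sigma}f\|\le C\|f\|_{H^\sigma(\R^n)}$ for $0\le\sigma<n/2$. Odd functions on $\R^2$ have no radial component, so also
\begin{equation}\label{eq:hardy}
\||x-y|^{-1}G\|\le C\|\nabla G\|\qquad\text{if }G(x,y)=-G(y,x).
\end{equation}
Bounding increments of $f$ in $L^2$ and those of $f'$ in $L^4$, we get
\begin{equation}\label{eq:diff}
\|f(\cdot+z)f'-f\,f'(\cdot+z)\|\le C|z|\,\|f\|_{H^1}\|f'\|_{H^2}.
\end{equation}
Finally we recall a standard result on linear evolutions \cite{Ka}.

\begin{lemma}[\textbf{Linear evolution}]\label{lem:kato}
Let $h(t)$ be self-adjoint with domain $H^2$, and Lipschitz in $t$ as an operator $H^2\to L^2$. For $\psi(0)\in H^2$ and $f\in W^{1,1}_tL^2$, the equation $\ii\dot\psi=h\psi+f$ has a unique solution in $C_tH^2\cap C^1_tL^2$, and
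\[
\|\psi(t)\|\le\|\psi(0)\|+\int_0^t\|f\|,\qquad \|\dot\psi(t)\|\le\|\dot\psi(0)\|+\int_0^t\big(\|\dot h\psi\|+\|\dot f\|\big).
\]
\end{lemma}

\section{Useful Properties}\label{sec:useful}

A reflection of the plane changes the sign of $\beta$. Combined with complex conjugation, it preserves $\beta$ and reverses time. The case $\beta=0$ is trivial, so we assume $\beta>0$ and $t\ge0$. Trace distances are at most $2$, so we may take $N$ large and $R$ small. In the many-body problem we assume $R>0$ until Section~\ref{sec:con}.

\subsection{Reduction to a Bounded Time Interval}

\begin{lemma}[\textbf{Pseudo-conformal transformation}]\label{lem:pc}
Let $s=t/(1+t)$, and let $\mathcal U_t$ be the unitary map
\[
(\mathcal U_tf)(x)=(1+t)^{-1}e^{\ii|x|^2/(4(1+t))}f\big(x/(1+t)\big).
\]
If $\mathcal U_t^{\otimes N}\tilde\Psi(s)$ evolves under $H_{N,R}$, then $\ii\partial_s\tilde\Psi=H_{N,(1-s)R}\tilde\Psi$. If $\mathcal U_t\tilde\phi(s)$ solves $\mathrm{CSS}(R,g)$, then $\ii\partial_s\tilde\phi=h_{(1-s)R}[\tilde\phi]\tilde\phi$.
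\end{lemma}

\begin{proof}
Without the gauge fields this is classical. With $y=x/(1+t)$ and $K=K_{(1-s)R}$, we have $K_R(x)=(1+t)^{-1}K(y)$, and the phase shifts momenta by $y/2$. The only additional terms are therefore multiples of
\[
\sum_{j\ne l}y_j\cdot K(y_j-y_l),\qquad\text{respectively}\qquad y\cdot(K*\tilde\rho)-K*(y\tilde\rho).
\]
Both vanish because $K$ is odd and $y\cdot K(y)=0$.
\end{proof}

Integration by parts gives $\||x|\nabla f\|^2\le C\|\langle x\rangle^2f\|\|f\|_{H^2}$. Hence $\mathcal U_t^{-1}f\in H^2$ when $f\in H^2$ and $|x|^2f\in L^2$. The same inequality, with truncated weights, shows that $H^2$ solutions of both equations keep this decay. We can thus treat parts (i) and (ii) together, by letting the radius $R_t$ depend on time and renaming $s$ as $t$. There are two settings.
\begin{itemize}
\item[(F)] \emph{Fixed radius.} Here $R_t=R$, $t_*=T$ and $\kappa(t)=1$.
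\item[(P)] \emph{Pseudo-conformal frame.} Here $\ph_0$ is replaced by $e^{-\ii|x|^2/4}\ph_0\in H^2$, and
\[
R_t=(1-t)R,\qquad T=1,\qquad t_*=1-N^{-12},\qquad \kappa(t)=(1-t)^{-1/2}+N^{-1/2}(1-t)^{-1}.
\]
\end{itemize}
In both cases
\begin{equation}\label{eq:kappa}
\int_0^{t_*}\kappa\le C,\qquad 1+\log\frac R{R_t}+\frac{|\dot R_t|}{R_t^{1/2}}+\frac{|\dot R_t|}{N^{1/2}R_t}\le C\kappa .
\end{equation}
We abbreviate $K=K_{R_t}$ and $H=H_{N,R_t}$.

\subsection{The Two-Body Scattering Problem}

With $I_0,I_1$ the modified Bessel functions, let
\[
\tau(s)=s^2\frac{I_1(\alpha s^2/2)}{I_0(\alpha s^2/2)}\quad(0\le s\le1),\qquad \tau(s)=\tanh(\alpha\log s+c_\alpha)\quad(s\ge1),
\]
where $c_\alpha=O(\alpha)$ makes $\tau$ continuous. Then
\begin{equation}\label{eq:ode}
0\le\tau\le\min(s,1)^2,\qquad s\tau'=\alpha\big(\min(s,1)^4-\tau^2\big).
\end{equation}
So $\tau$ is increasing, $0\le s\tau'\le\alpha$, and $s\tau'$ has total variation at most $2\alpha$.

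Fix a smooth nonincreasing $\theta$ with $\theta=1$ on $[0,\frac12]$ and $\theta=0$ on $[1,\infty)$. Let $\ell\in(0,\frac12)$ be a length, to be chosen independently of $N$ and $R$. We assume $R\le\ell/2$ and $\alpha\log(2/\ell)\le1$. \emph{Until $\ell$ is fixed, only constants written $C_\ell$ depend on it.} With $r=|x|$, define
\begin{equation}
\omega(x)=-\int_r^\infty\tau(s/R_t)\,\theta(s/\ell)\frac{ds}s,\qquad Z=\nabla\omega+\ii K,\qquad \nu=-\alpha Z\cdot Z,\qquad U=\nu-\Delta\omega .
\end{equation}
The dot product is bilinear, so $\nu=\alpha(|K|^2-|\nabla\omega|^2)$.

\begin{lemma}[\textbf{The scattering solution}]\label{lem:scat}
For $0\le t\le t_*$,
\begin{gather*}
-\log_+(\ell/r)\le\omega\le0,\qquad r|Z|+r^2|\nabla Z|\le C,\qquad 0\le\nu\le\alpha r^{-2},\qquad \|\Delta\omega\|_1+\|\nu\one_{r<1}\|_1\le C,\\
|\dot\omega|\le CN^{-1/2}\kappa\log_+(\ell/r),\qquad |\dot Z|\le C\kappa r^{-3/2}\one_{r<1},\qquad \|\Delta\dot\omega\|_1\le C\kappa .
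\end{gather*}
Moreover $\|U\|_\infty\le C_\ell$, $\|\dot U\|_\infty\le C_\ell\kappa$, and
\begin{equation}\label{eq:delta}
\|\beta\nu*f-g_{N,R}f\|_\infty\le C_\ell\,\kappa N^{-1}\|f\|_{C^{1/2}\cap L^1}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\nabla\omega=\tau\theta\,\frac{x}{r^2},\qquad \Delta\omega=\frac{\partial_r(\tau\theta)}r,\qquad \nu=\alpha\,\frac{\min(r/R_t,1)^4-\tau^2\theta^2}{r^2}.
\]
By \eqref{eq:ode}, $U=0$ for $r<\ell/2$. Consequently
\[
\int_{r<1}\nu=2\pi\tau\big(\ell/(2R_t)\big)+O\big(\alpha\log(2/\ell)\big).
\]
This is bounded by $C$, and differs from $g_{N,R}/\beta$ by at most $C_\ell\kappa/N$. Together with $\nu\le\alpha r^{-2}$, this gives \eqref{eq:delta}. The other bounds follow from \eqref{eq:kappa}, \eqref{eq:ode} and
\[
\partial_t\big[\tau(r/R_t)\big]=\frac{|\dot R_t|}{R_t}(s\tau')(r/R_t),\qquad |\dot K|\le2|\dot R_t|R_t^{-2}\one_{r<R_t}.\qedhere
\]
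\end{proof}

\section{Chern--Simons--Schr\"odinger Equation}\label{sec:css}
\subsection{Well-posedness and Convergence of Solutions}

For $R=0$, local and global well-posedness are due to \cite{BBS,Lim}. We need bounds that are uniform in a time-dependent radius. As in \cite{GL} we estimate $\|\dot\ph\|$, and we close the estimate globally by the method of \cite{BG}.

\begin{lemma}\label{lem:h}
Write $h_R[\phi]=-\Delta-2\ii\beta A\cdot\nabla+B$.
\begin{enumerate}
\item[(a)] $\|A\|_\infty+\|B\|_4$ is bounded in terms of $\|\phi\|_{H^1}$, and $\|\nabla A\|_\infty+\|B\|_\infty$ in terms of $\|\phi\|_{H^2}$. In particular $h_R[\phi]$ is self-adjoint on $H^2$, and its graph norm is equivalent to the $H^2$ norm, with constants depending only on $\|\phi\|_{H^1}$.
\item[(b)] If $h,h'$ correspond to $(\phi,R,g)$, $(\phi',R',g')$ with $\|\phi\|_{H^2},\|\phi'\|_{H^2}\le M$, then
\[
\|A-A'\|_4+\|\nabla(A-A')\|+\|h-h'\|_{H^2\to L^2}\le C_M\big(\|\phi-\phi'\|+|R^2-R'^2|+|g-g'|\big).
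\]
\end{enumerate}
\end{lemma}

\begin{proof}
Uniformly in $R$, convolution with $K_R$ maps $L^1\cap L^4\to L^\infty$ and $L^{4/3}\to L^4$, and $\|\nabla K_R*f\|\le C\|f\|$. This gives (a).

For (b), first vary $\phi$ and put $\psi=\phi-\phi'$. Then $\rho-\rho'=O(\|\psi\|)$ in $L^{4/3}\cap L^2$, and
\begin{equation}\label{eq:null}
\im(\bar\phi\nabla\phi-\bar\phi'\nabla\phi')=\im\big(\bar\psi\nabla(\phi+\phi')\big)+\nabla\im(\bar\phi'\psi).
\end{equation}
The first term is $O(\|\psi\|)$ in $L^{4/3}$, and $K_R*$ annihilates the second. So $B-B'=O(\|\psi\|)$ in $L^2+L^4$, which suffices. To vary $R$, use $\rho\in H^2$, $J\in H^1$ and $|\widehat K_R(\xi)-\widehat K_{R'}(\xi)|\le C|R^2-R'^2||\xi|$. The last bound holds because the Fourier transform of the unit disc is even and has bounded second derivatives. The dependence on $g$ is linear.
\end{proof}

\begin{theorem}[\textbf{Uniform well-posedness in $H^2$}]\label{thm:wp}
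In both settings, for $0\le R\le c$ and $0\le g\le2\pi\beta$, the equation $\ii\dot\ph=h_{R_t}[\ph]\ph$ with datum $\ph_0$ has a unique solution $\ph^{R,g}\in C([0,T],H^2)\cap C^1([0,T],L^2)$. It satisfies
\[
\|\ph_t^{R,g}\|_{H^2}+\|\dot\ph_t^{R,g}\|\le C,\qquad \|\ph_t^{R,g}-\ph_t^{0,g'}\|\le Ct\,(R^2+|g-g'|).
\]
\end{theorem}

\begin{proof}
\textbf{Local existence.} Consider the paths $\phi$ starting at $\ph_0$ that are bounded by $M$ in $H^2$ and $M$-Lipschitz in $L^2$. On a short interval they satisfy $\|\phi\|_{H^1}\le\|\ph_0\|_{H^1}+1$, by interpolation. By Lemmas~\ref{lem:kato} and \ref{lem:h}, the solution of $\ii\dot\psi=h_{R_t}[\phi]\psi$, $\psi(0)=\ph_0$, obeys $\|\psi\|_{H^2}+\|\dot\psi\|\le C_0e^{C_Mt}$, with $C_0$ independent of $M$. For $M=2C_0$ and short times, the map $\phi\mapsto\psi$ thus preserves this set of paths. By Lemma~\ref{lem:h}(b) it is a contraction in $L^\infty_tL^2$.

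\textbf{Control of the $H^1$ norm.} The energy $\mathcal E=\|D\ph\|^2+g\int\rho^2$ satisfies $\dot{\mathcal E}=2\beta\int(\dot K*\rho)\cdot J$, where $\|\dot K\|_1\le C|\dot R_t|$. The diamagnetic inequality gives $\|\ph\|_p^2\le C_p(1+\mathcal E)$ for $2\le p<\infty$. Hence $|\dot{\mathcal E}|\le C|\dot R_t|(1+\mathcal E)^2$, and $\mathcal E\le C$ for small $R$. Since $\|A\ph\|\le\|A\|_4\|\ph\|_4\le C$, we get $\|\ph\|_{H^1}\le C$.

\textbf{Control of the $H^2$ norm.} Let $M(t)=2+\|\dot\ph\|$, so that $\|\ph\|_{H^2}\le CM$. The Brezis--Gallouet inequality gives $\|\ph\|_\infty^2\le C\log M$. Discarding a gradient as in \eqref{eq:null},
\[
\dot h\ph=-2\ii\beta\dot A\cdot D\ph-2\beta\big[K*\big(2\im(\dot{\bar\ph}D\ph)+\beta\dot A\rho\big)+\dot K*J\big]\ph+2g\dot\rho\ph,\qquad \dot A=K*\dot\rho+\dot K*\rho .
\]
The terms containing $\dot K$ or $\dot A\rho$ have norm at most $CM$, and $\|\dot\rho\ph\|\le CM\log M$. The other two are dominated by the kernel $|D\ph(x)||x-y|^{-1}|\ph(y)|$, or its transpose, applied to $|\dot\ph|$. On $|x-y|<M^{-4}$ this kernel has bounded operator norm, by \eqref{eq:HLS}. On the complement its Hilbert--Schmidt norm is at most $C(1+\|\ph\|_\infty\sqrt{\log M})$. Lemma~\ref{lem:kato} now gives $M(t)\le M(0)+C\int_0^tM\log M$. So $M\le C$, and the solution extends to $[0,T]$.

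Uniqueness and the last estimate follow from Lemma~\ref{lem:h}(b) and Gr\"onwall's lemma.
\end{proof}

From now on $g=g_{N,R}$, $\ph=\ph^{R,g}_t$ and $h=h_{R_t}[\ph]$. We set $p=|\ph\rangle\langle\ph|$ and $q=1-p$.

\subsection{Local Smoothing}

High frequencies spend little time near the condensate. We measure this with the weight $\sw=\rho*\langle\cdot\rangle^{-2}\le1$, by an interaction Morawetz argument in the spirit of \cite{PV}.

\begin{lemma}\label{lem:ls}
Let $\psi\in C_tH^2\cap C_t^1L^2$ solve $\ii\dot\psi=h\psi+f$, or $\ii\dot\psi=(h_1+h_2)\psi+f$, on a subinterval of $[0,T]$. Then
\[
\int\|\sw(x_1)^{1/2}\nabla_1\psi\|^2dt\le C\sup_t\|\psi\|_{H^1}\Big(\sup_t\|\psi\|+\int\|f\|\,dt\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathbf v$ be the convolution of $\rho$ with the vector field $(y_1,y_2)\mapsto(\arctan y_1,\arctan y_2)$. Let $\mathsf M=-\ii(\mathbf v\cdot\nabla+\nabla\cdot\mathbf v)$ act on the first particle. The field $\mathbf v$, its spatial derivatives and $\dot{\mathbf v}$ are bounded. The matrix $\nabla\mathbf v$ is diagonal, with entries at least $\sw$. Therefore
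\[
\langle\psi,\ii[-\Delta,\mathsf M]\psi\rangle\ge4\|\sw^{1/2}\nabla_1\psi\|^2-C\|\psi\|^2 .
\]
Since $A$, $\nabla A$ and $B$ are bounded, every other term of $\frac d{dt}\langle\psi,\mathsf M\psi\rangle$ is bounded by $C\|\psi\|_{H^1}(\|\psi\|+\|f\|)$. Now integrate in time.
\end{proof}

For $\lambda\ge1$ and symmetric $\psi$, define
\[
\|\psi\|_{(\lambda)}=\lambda\|\psi\|+\lambda^{-1}\|\psi\|_{H^2}+\lambda^{1/2}\|\sw(x_1)^{1/2}\nabla_1\psi\| .
\]
Let $\sP=Z(x-y)\cdot(\nabla_x-\nabla_y)$. By \eqref{eq:hardy}, $\sP$ is bounded from $H^2_{\rm sym}(\R^4)$ to $L^2$.

\begin{lemma}[\textbf{Mixed two-body term}]\label{lem:P}
For $\psi\in H^2(\R^2)$,
\[
\|\sP(\psi\otimes\ph+\ph\otimes\psi)\|+\Big\|\frac{|\nabla\psi(x)||\ph(y)|}{|x-y|}\Big\|_\op\le C\lambda^{-1/30}\|\psi\|_{(\lambda)} .
\]
For $\psi\in H^2_{\rm sym}(\R^4)$, we have $\|p_2\sP\psi\|\le C\lambda^{-1/30}\|\psi\|_{(\lambda)}$. The only property of $Z$ used is $|Z|\le C/r$.
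\end{lemma}

\begin{proof}
Assume $\|\psi\|_{(\lambda)}=1$. Then $\|\psi\|_{H^\sigma}\le\lambda^{\sigma-1}$ for $0\le\sigma\le2$, and H\"older's inequality gives $\|\sw^{1/20}\nabla_1\psi\|\le\lambda^{-1/20}$. Put $d=\lambda^{-4}$ and $L=\log(2/d)$. The region $|x-y|<d$ contributes at most $Cd^{1/2}\|\psi\|_{H^2}\le C/\lambda$ to the three quantities, by \eqref{eq:diff}, \eqref{eq:HLS} and \eqref{eq:hardy} respectively.

Since $\rho$ is bounded in $C^{1/2}$, we have $\rho\ge\rho(y)/2$ on a disc of radius $c\rho(y)^2$ around $y$. Thus $\rho(y)^5\le C\sw(x)$ for $|x-y|\le1$, and
\[
\int_{|x-y|>d}\frac{\rho(y)}{|x-y|^2}\,dy\le CL\,\sw(x)^{1/5}.
\]
On $|x-y|>d$, all terms in which $\ph$ and the derivative of $\psi$ involve different variables are therefore at most $CL^{1/2}\lambda^{-1/20}$. Two kinds of terms remain. By Young's inequality, the term $\psi(x)\nabla\ph(y)$ is at most $CL^{1/2}\|\psi\|_{L^2\cap L^4}\le CL^{1/2}\lambda^{-1/2}$. By Cauchy--Schwarz and $|\ph|\le C\sw^{1/10}$,
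\[
\int\Big(\int_{|x-y|>d}\frac{|\ph(y)||\nabla_y\psi|}{|x-y|}dy\Big)^2dx\le CL\iint|\ph(y)||\nabla_y\psi|^2\le CL\lambda^{-1/10}.\qedhere
\]
\end{proof}

By squaring and integrating, the two bounds on $\sP$ extend to functions $\psi$ that depend on further variables.

\section{Correlations and Excitations}\label{sec:corr}
\subsection{Conjugation by the Jastrow Factor}

For an even function $f$, put $f^\circ(x,y)=f(x-y)-f*\rho(x)-f*\rho(y)+\int(f*\rho)\rho$. Then $p_1f^\circ p_1=p_2f^\circ p_2=0$. The Jastrow factor is $e^S$, where
\[
S=\alpha\sum_{j<l}\omega^\circ(x_j,x_l).
\]
Let $\zeta=Z*\rho$, which is bounded and Lipschitz. Write $Z_{jl}=Z(x_j-x_l)$ and $\tilde Z_{jl}=Z_{jl}-\zeta(x_j)$, and set
\[
\fr=\min\big(1,\operatorname{diam}\{x_1,x_2,x_3\}\big).
\]

\begin{lemma}\label{lem:conj}
We have
\begin{equation}\label{eq:conj}
e^{-S}He^S-\ii\dot S=E+\sum_j\big(h_j+\mathsf e(x_j)\big)+\alpha\sum_{j<l}\big(V+\alpha X-\ii(\dot\omega)^\circ\big)_{jl}+\alpha^2\sum_{j<l<m}W_{jlm},
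\end{equation}
where $V,X,W$ are invariant under permutations of the particles, and:
\begin{enumerate}
\item[(a)] $E(t)$ is real, $\int\mathsf e\rho=0$, $\|\mathsf e\|_\infty\le C_\ell\kappa/N$ and $\|X\|_\infty\le C$.
\item[(b)] $p_2Vp_2=0$. Up to one-body operators, $V=-2Z_{12}\cdot(D_1-D_2)+2U(x_1-x_2)$. Up to a function bounded by $C_\ell$, $V=-2\sP+2\zeta(x_1)\cdot\nabla_1+2\zeta(x_2)\cdot\nabla_2$.
\item[(c)] $|W|\le C\fr^{-2}$, $p_2p_3Wp_2p_3=0$, and $p_3Wp_3=-2p_3\int\rho(x_3)\tilde Z_{31}\cdot\tilde Z_{32}\,dx_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha(N-1)=\beta$,
\[
e^{-S}He^S=-\sum_j\Big(D_j+\alpha\sum_{l\ne j}\tilde Z_{jl}\Big)^2 .
\]
Expand the square, using $\operatorname{div}Z=\Delta\omega=\nu-U$ and $\alpha Z\cdot Z=-\nu$. The result is
\[
\sum_j(-D^2+\beta\nu*\rho)_j+\alpha\sum_{j\ne l}v_{jl}+\alpha^2\sum_{j<l}X_{jl}+\alpha^2\sum_{j<l<m}W_{jlm},
\]
with
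\begin{align*}
v_{12}&=-2\tilde Z_{12}\cdot D_1+U(x_1-x_2)-U*\rho(x_1),\\
X&=2Z_{12}\cdot\big(\zeta(x_1)-\zeta(x_2)\big)-\zeta(x_1)^2-\zeta(x_2)^2,\\
W&=-2\big(\tilde Z_{12}\cdot\tilde Z_{13}+\tilde Z_{21}\cdot\tilde Z_{23}+\tilde Z_{31}\cdot\tilde Z_{32}\big).
\end{align*}
Clearly $X$ is bounded and $p_2v_{12}p_2=0$. From $\bar\ph D\ph=\frac12\nabla\rho+\ii J$ and $\dot\rho=-2\operatorname{div}J$ we obtain
\[
\int\big(-2Z(x-y)\cdot\bar\ph D\ph(x)+U(x-y)\rho(x)\big)dx=\big(\nu*\rho-2K*J-\ii\,\omega*\dot\rho\big)(y).
\]
Let $Y$ be this bounded function minus its $\rho$-average. Then $p_1v_{12}p_1=p_1Y(x_2)$, so
\[
V=v_{12}+v_{21}-Y(x_1)-Y(x_2)
\]
satisfies (b). This leaves the one-body term $\beta\sum_jY(x_j)$. Its imaginary part cancels against $-\ii\dot S$, because
\[
\dot S=\alpha\sum_{j<l}(\dot\omega)^\circ_{jl}-\beta\sum_j\Big(\omega*\dot\rho(x_j)-\int(\omega*\dot\rho)\rho\Big).
\]
Up to a real constant, the total one-body operator is thus $h+2(\beta\nu*\rho-g\rho)$. Now (a) follows from \eqref{eq:delta}.

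The identities in (c) follow from $p_l\tilde Z_{jl}p_l=0$. The terms of $W$ containing $\zeta$ combine into the bounded functions $Z_{jl}\cdot(\zeta(x_j)-\zeta(x_l))$ and $\zeta(x_j)^2$. For the others, let $[x_1,x_2]$ be the shortest side of the triangle. Its distance to $x_3$ is at least $c\fr$. Hence $|Z_{12}\cdot(Z_{13}-Z_{23})|+|Z_{31}\cdot Z_{32}|\le C\fr^{-2}$ by Lemma~\ref{lem:scat}. For $K_R$ in place of $Z$, this cancellation appears in \cite{LR}.
\end{proof}

\subsection{Fock Space and Gaussian Vectors}

Let $\mathcal F$ be the bosonic Fock space over $\{\ph\}^\perp$, with vacuum $\Omega$. We write $\cN$ both for its number operator and for $\sum_jq_j$ on $L^2(\R^{2N})$. For an operator $B$ from $b$ to $a$ particles, let
\[
\Op(B)=\int B(x_1,\dots,x_a;y_1,\dots,y_b)\,a^*_{x_1}\cdots a^*_{x_a}a_{y_1}\cdots a_{y_b}.
\]
On an $n$-particle vector, $\|\Op(B)\psi\|\le(n+a)^{(a+b)/2}\|B\psi\|$, where $B$ acts on the first $b$ variables. A function of $a$ particles is regarded as an operator with $b=0$.

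We use a variant of the excitation map of \cite{LNS}, normalized as in Dyson's spin-wave theory \cite{Dy}. With $(N)_n=N(N-1)\cdots(N-n+1)$, define $\cI:\mathcal F\to L^2_{\rm sym}(\R^{2N})$ on $n$-particle vectors by
\[
\cI\psi=\Big(\frac{(N)_n}{N^n}\Big)^{1/2}\binom Nn^{1/2}\Sym\big(\psi\otimes\ph^{\otimes(N-n)}\big),
\]
and by zero if $n>N$. It is a contraction, $\cN\cI=\cI\cN$, and since $\ii\dot\ph=h\ph$,
\begin{equation}\label{eq:leib}
\Big(\ii\partial_t-\sum_jh_j\Big)\cI=\cI\big(\ii\partial_t-\Op(h)\big).
\end{equation}

The blocks of a permutation-invariant $m$-body operator $O$ are
\[
O^{ab}\psi=q^{\otimes a}\big\langle\ph^{\otimes(m-a)}\big|\,O\Sym\big(\psi\otimes\ph^{\otimes(m-b)}\big),\qquad 0\le a,b\le m,
\]
where the scalar product is taken in the last $m-a$ variables. We have
\begin{equation}\label{eq:blocks}
\sum_{j_1<\dots<j_m}O_{j_1\dots j_m}\,\cI=\cI\sum_{a,b}\frac1{m!}\binom ma\binom mbN^{\frac{a-b}2}(N-\cN)_{m-a}\Op(O^{ab}).
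\end{equation}
To check this, write $\cI\psi=N^{-n/2}\sqrt{N!}\,a^*(\ph)^{N-n}\psi/(N-n)!$ and split each creation and annihilation operator into its $p$ and $q$ parts. The terms with $n>N\ge n+a-b$ vanish because of the falling factorial. For $m\le3$, after multiplication by $\alpha^{m-1}$, the coefficient of the block $(a,b)$ is
\begin{equation}\label{eq:coef}
\frac{\beta^{m-1}}{m!}\binom ma\binom mb\,N^{1-\frac{a+b}2}\Big(1+O\big((\cN+1)^3/N\big)\Big).
\end{equation}

Let $\mu\in(0,1)$. It will be fixed in Lemma~\ref{lem:ric}, independently of $\ell$. For $\Phi=(\psi_n)\in\mathcal F$, put
\[
\tn\Phi_\sigma=\sum_ne^{2\mu n}\|\psi_n\|_{H^\sigma},\qquad \tn\Phi_{(\lambda)}=\sum_ne^{2\mu n}\|\psi_n\|_{(\lambda)},\qquad [\Phi]=\inf\sum_\lambda\lambda^{-1/30}\tn{\Phi^\lambda}_{(\lambda)} .
\]
The infimum is over finite decompositions $\Phi=\sum_\lambda\Phi^\lambda$ in $\mathcal F$, with dyadic $\lambda\ge1$. Note that $[\Phi]\le C\tn\Phi_2$.

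A \emph{pair function} is a symmetric $u\in L^2(\R^4)$ with $u=qu\bar q$. Its Gaussian vector $\cG(u)=\exp(\frac12\Op(u))\Omega$ has only even components, and satisfies the standard identities
\[
a_x\cG(u)=a^*(u(x,\cdot))\cG(u),\qquad \|\cG(u)\|^2=\det(1-\bar uu)^{-1/2}\quad\text{if }\|u\|_\op<1 .
\]
Suppose $\|u\|_\op\le e^{-8\mu}$. The second identity bounds $e^{3\mu\cN}\cG(u)=\cG(e^{6\mu}u)$ in terms of $\mu$ and $\|u\|$. The first gives $\|L_1\cG(u)_n\|\le\|L_1u\|\|\cG(u)_{n-2}\|$ for any operator $L_1$ on the first particle. Hence, for a symmetric function $\xi$ of at most six particles,
\begin{equation}\label{eq:gauss}
\tn{\Op(\xi)\cG(u)}_0\le C\|\xi\|,\qquad \tn{L_1\Op(\xi)\cG(u)}_0\le C\big(\|L_1\xi\|+\|\xi\|\|L_1u\|\big),
\end{equation}
with $C$ depending on $\mu$ and $\|u\|$. Here $L_1$ is zero on the vacuum, and $\xi=1$ is allowed.

The quadratic operator with kernels $(\kk^+,\kk^0,\kk^-)$, where $\kk^\pm$ are symmetric, is
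\[
Q=\int\Big(\tfrac12\kk^+a_x^*a_y^*+\kk^0a^*_xa_y+\tfrac12\kk^-a_xa_y\Big).
\]
It acts on Gaussian vectors by
\begin{equation}\label{eq:QG}
Q\,\cG(u)=\tfrac12\Big(\Op(F(u))+\int\kk^-u\Big)\cG(u),\qquad F(u)=\kk^++\kk^0u+u(\kk^0)^{\mathsf T}+u\kk^-u .
\end{equation}

\subsection{Bounds on the Jastrow Factor}

Define
\[
\eta=\beta q\big[\omega(x-y)\ph(x)\ph(y)\big]\bar q,\qquad \eta^0=\beta q\big[\omega(x-y)\ph(x)\bar\ph(y)\big]q .
\]
Both have Hilbert--Schmidt norm at most $C\ell$. At fixed $t$, let $\cT_s$ be the flow of
\[
\partial_su=\eta+\eta^0u+u(\eta^0)^{\mathsf T}+u\bar\eta u .
\]
For small $\ell$, $|s|\le1$, $\|u\|_\op\le1$ and $\lambda\ge1$,
\begin{equation}\label{eq:flow}
\|\cT_su-u\|\le C\ell,\qquad \|\one_{|\nabla_1|>\lambda}\cT_su\|\le C\|\one_{|\nabla_1|>\lambda}u\|+C/\lambda .
\end{equation}
For the second bound, note that $|\hat\omega(\xi)|\le C\langle\xi\rangle^{-2}$. So $\omega$ is the sum of a function of size $C/\lambda$ in $L^2$ and one of size $C\lambda$ in $H^2$. The same then holds for $\eta$ and $\eta^0$ in their first variable. Each term of the flow equation has $\eta$, $\eta^0$ or $u$ as its left factor, so Gr\"onwall's lemma applies. In the same way, $\|\cT_su\|_{H^{1/2}}\le C(1+\|u\|_{H^{1/2}})$.

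\begin{lemma}\label{lem:jas}
Let $\ell$ be small, depending on $\mu$.
\begin{enumerate}
\item[(a)] $\|e^{sS}\Theta\|\le C\|e^{\mu\cN}\Theta\|$ for $0\le s\le1$ and all $\Theta\in L^2(\R^{2N})$, symmetric or not.
\item[(b)] If $u$ is a pair function with $\|u\|_\op\le e^{-9\mu}$ and $\|u\|_{H^{1/2}}\le M$, then there is $z\in\mathbb C$ with $C_M^{-1}\le|z|\le C_M$ such that
\[
\|e^S\cI\cG(u)-z\,\cI\cG(\cT_1u)\|\le C_MN^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $S_1=\alpha\sum_{j<l}q_jq_l\omega(x_j-x_l)q_jq_l$ is nonpositive and commutes with $\cN$. Let $S_0=S-S_1$, and $P_I=\prod_{j\in I}q_j\prod_{j\notin I}p_j$ for $I\subset\{1,\dots,N\}$. We have $p_1\omega^\circ p_1=0$ and $\|\omega^\circ p_1\|_\op+\|\omega^\circ-\omega(x-y)\|_\infty\le C\ell$. Therefore
\[
\|P_IS_0P_{I'}\|_\op\le C\ell N^{-1}(|I|+1)^{2-|I\triangle I'|}\qquad\text{if }|I\triangle I'|\le2,
\]
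and the block is zero otherwise.

Apply Schur's test between the sectors $|I'|=n$ and $|I|=n'$. For $n'=n+2$, $n'=n+1$, and $n'=n$ with $I\ne I'$, the geometric mean of the numbers of nonzero blocks per row and per column is at most $N(n+2)$, $\sqrt{N(n+1)}$ and $Nn$, respectively. Since $n\le N$, each block of $S_0$ between sectors has norm at most $C\ell(n+1)$. Thus
\[
\operatorname{Re}\big(e^{a\cN}Se^{-a\cN}\big)\le C\ell(\cN+1)\le\mu(\cN+1),\qquad 0\le a\le1 .
\]
It follows that $\partial_s\|e^{\mu(1-s)\cN}e^{sS}\Theta\|\le\mu\|e^{\mu(1-s)\cN}e^{sS}\Theta\|$.

(b) The blocks of $\omega^\circ$ with $a+b\le1$ vanish, and $\omega^\circ$ is bounded from $H^{1/2}$ to $L^2$. By \eqref{eq:blocks} and \eqref{eq:coef}, $S\cI=\cI(Q_\omega+\mathcal R_\omega)$, where $Q_\omega$ has kernels $(\eta,\eta^0,\bar\eta)$ and $\|e^{\mu\cN}\mathcal R_\omega\Phi\|\le CN^{-1/2}\tn\Phi_{1/2}$. Let $z_s=\exp(\frac12\int_0^s\int\bar\eta\,\cT_{s'}u\,ds')$. By \eqref{eq:QG},
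\[
\partial_s\big(z_se^{(1-s)S}\cI\cG(\cT_su)\big)=-z_se^{(1-s)S}\cI\mathcal R_\omega\cG(\cT_su).
\]
Integrate over $[0,1]$, and use (a), \eqref{eq:gauss} and \eqref{eq:flow}.
\end{proof}

\subsection{The Generator}

Set
\[
G(x,y)=D\ph(x)\ph(y)-\ph(x)D\ph(y),\qquad \Gamma(x,y)=\int\rho(z)\,Z(z-x)\cdot Z(z-y)\,dz .
\]
Then $|\Gamma|\le C\|\rho\|_{L^1\cap L^\infty}(1+|x-y|^{-1/2})$. From now on $Q$ and $F$ refer to the following kernels, in which $Z,U,\nu,\Delta\omega$ are evaluated at $x-y$:
\begin{equation}\label{eq:k}
\begin{aligned}
\kk^+&=2\beta\,q\big[-Z\cdot G+(U-\beta\Gamma)\ph(x)\ph(y)\big]\bar q,\\
\kk^0&=2\beta\,q\big[-Z\cdot\big(D\ph(x)\bar\ph(y)+\ph(x)\overline{D\ph}(y)\big)+(\nu-\beta\Gamma)\ph(x)\bar\ph(y)\big]q,\\
\kk^-&=2\beta\,\bar q\big[Z\cdot\bar G+(\nu+\Delta\omega-\beta\Gamma)\bar\ph(x)\bar\ph(y)\big]q .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:scat}, \eqref{eq:HLS} and \eqref{eq:hardy}, their operator norms are at most $C$, and $\|\kk^+\|\le C_\ell$.

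Let $\delta=N^{-40}$, $W^<=W\one_{\fr<\delta}$ and $W^>=W-W^<$. Let $\tilde H$ be the right side of \eqref{eq:conj} with $W^>$ in place of $W$, and let $f_3=\frac{\beta^2}6q^{\otimes3}W^>\ph^{\otimes3}$.

\begin{lemma}\label{lem:gen}
We have
\[
\Big(\tilde H-\sum_jh_j\Big)\cI=\cI\big(E+E'+Q+N^{-1/2}\Op(f_3)+\mathcal R\big),
\]
where $E'$ is a scalar with $|E'|\le C$, and
\[
\|e^{\mu\cN}\mathcal R\Phi\|\le C_\ell N^{-1/2}\Big([\Phi]+\kappa\tn\Phi_{1/2}+N^{-1/2}\tn\Phi_2\Big).
\]
For a pair function $u$, $|\int\kk^-u|$ is bounded both by $C_\ell[\cG(u)]$ and by $C_\ell\|u\|_{H^{3/2}}$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:blocks} and \eqref{eq:coef} to each term. Powers of $\cN$ are absorbed by the larger weight $e^{2\mu n}$ on the right.

\textbf{The small terms.} The leading part of the $(0,0)$ block of $\alpha X$ is $E'$. The rest of $\alpha X$, and $\mathsf e$, contribute at most $C_\ell\kappa N^{-1/2}\tn\Phi_0$. The function $(\dot\omega)^\circ$ has no blocks with $a+b\le1$, and contributes at most $C\kappa N^{-1/2}\tn\Phi_{1/2}$.

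\textbf{The two-body term $V$.} Its blocks with $a+b\le1$ vanish. It is bounded from $H^2_{\rm sym}$ to $L^2$. So the block $(2,2)$, and the error in \eqref{eq:coef} for $a+b=2$, contribute at most $C_\ell N^{-1}\tn\Phi_2$. In the blocks $(2,1)$ and $(1,2)$, the term $\zeta\cdot\nabla$ enters only through the bounded operators $q\,\zeta\cdot\nabla p$ and $p\,\zeta\cdot\nabla q$. The term $\sP$ contributes at most $CN^{-1/2}[\Phi]$, by Lemma~\ref{lem:P}.

\textbf{The three-body term $W$.} For $0\le\sigma<2$, boundedness of $\rho$ and Hardy's inequality in $\R^4$ give
\begin{equation}\label{eq:three}
\|p_3\fr^{-\sigma/2}\|_\op+\|p_2p_3\fr^{-\sigma}\|_\op\le C_\sigma,\qquad \|\fr^{-\sigma}\psi\|\le C_\sigma\|\psi\|_{H^\sigma}.
\end{equation}
In particular $\|p_3W^>\psi\|\le C\|\psi\|_{H^2}$ and $\|p_3W^<\psi\|\le C\delta^{1/4}\|\psi\|_{H^2}$. At a cost of $CN^{-1}\tn\Phi_2$, we may therefore drop the blocks with $a\le2$ and $a+b\ge4$. At the same cost we may compute those with $a+b\le2$ from $W$, with their leading coefficients. Among these, the ones with $a+b\le1$ vanish. By \eqref{eq:three}, the blocks $(2,1)$, $(1,2)$ and $(0,3)$ are bounded from $H^{1/2}$ to $L^2$, and contribute at most $CN^{-1/2}\tn\Phi_{1/2}$.

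For $a=3$ we use $|W^>|\le CN^{1/2}\fr^{-2+1/80}$, which gives
\begin{equation}\label{eq:Wbig}
\|W^>p_2p_3\|_\op\le CN^{1/2},\qquad \|W^>\psi\|\le CN^{1/2}\|\psi\|_{H^2}.
\end{equation}
So the block $(3,1)$ contributes at most $CN^{-1/2}\tn\Phi_0$. The blocks $(3,2)$, $(3,3)$ and the error in the coefficient of $(3,0)$ contribute at most $CN^{-1}\tn\Phi_2$. The leading part of $(3,0)$ is $N^{-1/2}\Op(f_3)$.

\textbf{The quadratic part.} By Lemma~\ref{lem:conj}(c), the leading terms with $a+b=2$ form the quadratic operator with kernels $(\beta O^{20},2\beta O^{11},\beta O^{02})$, where
\[
O=V-2\beta\int\rho(x_3)\tilde Z_{31}\cdot\tilde Z_{32}\,dx_3 .
\]
Since $p_2Op_2=0$, we have $2O^{11}f=q\langle\ph|O(\ph\otimes f)$. One-body operators do not contribute to this expression, nor to $O^{20}$ or $O^{02}$. In these three expressions we may thus replace $O$ by $-2Z_{12}\cdot(D_1-D_2)+2U-2\beta\Gamma$. Integrating by parts the derivatives that fall on the argument gives \eqref{eq:k}.

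Finally, $|\int\kk^-u|\le C\|p_2\sP u\|+C_\ell\|u\|$. The last assertion follows from Lemma~\ref{lem:P} and from $\|p_2\sP u\|\le C\||x-y|^{-1/2}\nabla u\|$.
\end{proof}

\section{Evolution of the Pair Function}\label{sec:pairs}

On kernels, let $\cL u=\ii\dot u-hu-u\bar h=(\ii\partial_t-h_1-h_2)u$. This operator commutes with $u\mapsto qu\bar q$. In view of \eqref{eq:QG} and Lemma~\ref{lem:jas}(b), we consider the Riccati equation
\begin{equation}\label{eq:ric}
\cL u=F(u),\qquad u_0=\cT_{-1}0 ,
\end{equation}
in its Duhamel form. The flow $\cT$ is taken here at $t=0$.

\subsection{Global Existence}

\begin{lemma}\label{lem:ric}
There is $\mu\in(0,1)$ such that, for all small $\ell$, equation \eqref{eq:ric} has a solution on $[0,t_*]$ with $\|u_t\|_\op\le e^{-10\mu}$ and $\|u_t\|\le C_\ell$.
\end{lemma}

\begin{proof}
A local solution exists in $L^2(\R^4)$, and it is a pair function. As long as $\|u\|_\op\le1$ we have $\|F(u)\|\le C_\ell+C\|u\|$. It therefore suffices to prove the operator norm bound under this assumption. In this proof, $O(\cdot)$ refers to the operator norm and is uniform in $\ell$.

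Let $\kk$ and $\kk'$ be obtained from $\kk^+$ and $\kk^0$ by replacing $Z$ with $\ii K$, also inside $\Gamma$, and $U$ with $\nu$. Then $\kk$ is a symmetric kernel and $\kk'$ is self-adjoint. Put $\mathsf b=-2\beta q[\Delta\omega(x-y)\ph(x)\ph(y)]\bar q$. By \eqref{eq:HLS}, the terms of \eqref{eq:k} containing the part $\nabla\omega$ of $Z$ are $O(\ell^{1/2})$. This includes those from $\Gamma$, which are products of two operators of the type in \eqref{eq:HLS}. Hence
\[
\kk^+=\kk+\mathsf b+O(\ell^{1/2}),\qquad \kk^0=\kk'+O(\ell^{1/2}),\qquad \kk^-=\bar\kk-\bar{\mathsf b}+O(\ell^{1/2}).
\]
The term $\mathsf b$, which spoils self-adjointness, need not be small. However,
\[
\cL\eta=\beta q\big[(\ii\dot\omega+2\Delta\omega)\ph(x)\ph(y)+2\nabla\omega\cdot G\big]\bar q=-\mathsf b+O(\kappa\ell^{1/2}).
\]
We also have the product rule $\cL(u\bar\eta u)=(\cL u)\bar\eta u+u\bar\eta\,\cL u-u\,\overline{\cL\eta}\,u$, which is justified by conjugating with the propagator of $h$. So $v=u+\eta+u\bar\eta u=u+O(\ell)$ solves
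\begin{equation}\label{eq:v}
\cL v=\kk+\kk'v+v\overline{\kk'}+v\bar\kk v+O(\kappa\ell^{1/2}).
\end{equation}
It follows that $\Pi=1-v\bar v$ satisfies
\[
\ii\dot\Pi=\mathsf M\Pi-\Pi\mathsf M^*+O(\kappa\ell^{1/2}),\qquad \mathsf M=h+\kk'+v\bar\kk .
\]
The propagator of $\mathsf M$ and its inverse are bounded by $e^{CT}$, and $\Pi_0\ge\frac12$. Thus $\Pi_t\ge\frac12e^{-2CT}-C\ell^{1/2}$. Since $\bar v=v^*$, we get $\|u_t\|_\op\le1-c$ for small $\ell$, with $c$ independent of $\ell$. A continuity argument concludes.
\end{proof}

We now fix $\mu$, and then $\ell$ so small that Lemmas~\ref{lem:jas} and \ref{lem:ric} apply. Constants may depend on both.

\subsection{Regularization}

\begin{lemma}\label{lem:reg}
There are pair functions $\tilde u\in C_tH^2\cap C^1_tL^2$ on $[0,t_*]$, with $\|\tilde u\|_\op\le e^{-9\mu}$, such that
\begin{gather*}
\sup_t\|\tilde u-u\|+\int_0^{t_*}\|\cL\tilde u-F(\tilde u)\|\,dt\le CN^{-1/2},\\
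\sup_t\big(\|\tilde u\|_{H^{1/2}}+N^{-1/2}\|\tilde u\|_{H^2}\big)+\int_0^{t_*}[\cG(\tilde u)]\,dt\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Write $\vec\kk=(\kk^+,\kk^0,\kk^-)$ and $|\vec\kk|=\|\kk^+\|+\|\kk^0\|_\op+\|\kk^-\|_\op$. Extend $\vec\kk$ by zero beyond $t_*$.

\textbf{Time regularity of the kernels.} We claim that
\begin{equation}\label{eq:holder}
\int_0^{t_*}|\vec\kk_{t+\varepsilon}-\vec\kk_t|\,dt\le C\varepsilon^{1/2},\qquad0<\varepsilon\le1 .
\end{equation}
The times $t>t_*-\varepsilon$ contribute $O(\varepsilon)$. For the others, let $\psi=\ph_{t+\varepsilon}-\ph_t$. Then $\|\psi\|\le C\varepsilon$ and $\|\psi\|_{H^2}\le C$, so $\|\psi\|_\infty\le C\varepsilon^{1/2}$. Lemma~\ref{lem:h}(b) gives $\|(\ii\partial_t-h)\psi\|\le C\varepsilon$. By Lemma~\ref{lem:ls},
\[
\int\|\psi\|^2_{(\varepsilon^{-1/2})}\,dt\le C\varepsilon .
\]
We vary the factors in \eqref{eq:k} one at a time, writing
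\[
Z\cdot G=\sP(\ph\otimes\ph)+\ii\beta Z\cdot\big(A(x)-A(y)\big)\ph(x)\ph(y),
\]
and similarly for $Z\cdot\bar G$.
\begin{itemize}
\item Varying $\ph$ in $\sP(\ph\otimes\ph)$ gives $\sP(\psi\otimes\ph+\ph\otimes\psi)+\sP(\psi\otimes\psi)$. The last term is $O(\varepsilon)$. The first term, and the terms of $\kk^0$ containing $\nabla\psi$, contribute $O(\varepsilon^{1/2})$ by Lemma~\ref{lem:P}.
\item Varying any other factor $\ph$, the density in $\Gamma$, or $q$ costs $C\|\psi\|_{L^2\cap L^\infty}\le C\varepsilon^{1/2}$.
\item Varying $A$ costs $C\varepsilon$, by Lemma~\ref{lem:h}(b), \eqref{eq:HLS} and \eqref{eq:hardy}.
\item Varying $Z$, $U$, $\Delta\omega$ or $\nu=U+\Delta\omega$ costs $C\int_t^{t+\varepsilon}\kappa$, by Lemma~\ref{lem:scat}. For $\dot Z$ we use \eqref{eq:diff} in $\kk^\pm$, Young's inequality with $r^{-3/2}\one_{r<1}\in L^{6/5}$ and $D\ph\in L^6$ in $\kk^0$, and $r^{-3/2}*r^{-1}=Cr^{-1/2}$ in $\Gamma$.
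\end{itemize}
This proves \eqref{eq:holder}.

\textbf{Smooth pair functions.} Average $\vec\kk$ over $[t,t+\lambda^{-2}]$, and apply the projections $q,\bar q$ of time $t$ as in \eqref{eq:k}. By \eqref{eq:holder}, the resulting bounded kernels satisfy
\[
\int|\vec\kk^\lambda-\vec\kk|\,dt\le C/\lambda,\qquad\int|\partial_t\vec\kk^\lambda|\,dt\le C\lambda .
\]
Let $u_0^\lambda=q\one_{|\nabla|\le\lambda}u_0\one_{|\nabla|\le\lambda}\bar q$. By \eqref{eq:flow}, $\|u_0^\lambda-u_0\|\le C/\lambda$ and $\|u_0^\lambda\|_{H^2}\le C\lambda$. Let $u^\lambda$ solve \eqref{eq:ric} with these kernels and this datum. For $\lambda$ at least some dyadic constant $\lambda_0$, Gr\"onwall's lemma shows that $u^\lambda$ exists on $[0,t_*]$, with $\|u^\lambda-u\|\le C/\lambda$ and $\|u^\lambda\|_\op\le e^{-9\mu}$. By Lemma~\ref{lem:kato} and Picard iteration, it lies in $C_tH^2\cap C^1_tL^2$, and
\[
\|\dot u^\lambda_t\|\le C\lambda+C\int_0^t\big(\|u^\lambda\|_{H^2}+\|\dot u^\lambda\|\big),\qquad \|u^\lambda\|_{H^2}\le C\big(1+\|\dot u^\lambda\|\big).
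\]
Hence $\|u^\lambda\|_{H^2}\le C\lambda$.

The differences $\xi^\lambda=u^{2\lambda}-u^\lambda$ therefore obey $\|\xi^\lambda\|_{H^\sigma}\le C\lambda^{\sigma-1}$ for $0\le\sigma\le2$, and $\int\|\cL\xi^\lambda\|\,dt\le C/\lambda$. Lemma~\ref{lem:ls} gives $\int\|\xi^\lambda\|_{(\lambda)}^2dt\le C$. Now
\[
\cG(u^{2\lambda})-\cG(u^\lambda)=\frac12\int_0^1\Op(\xi^\lambda)\cG(u^\lambda+s\xi^\lambda)\,ds .
\]
Since $\|u^\lambda\|_{H^1}\le C\lambda^{1/2}$, \eqref{eq:gauss} yields $\tn{\cG(u^{2\lambda})-\cG(u^\lambda)}_{(\lambda)}\le C(1+\|\xi^\lambda\|_{(\lambda)})$. Take $\tilde u=u^\Lambda$, with $\Lambda\in[N^{1/2},2N^{1/2})$ dyadic, and sum over dyadic $\lambda\in[\lambda_0,\Lambda)$.
\end{proof}

\subsection{Approximation in Norm}

\begin{theorem}[\textbf{Norm approximation}]\label{thm:norm}
In both settings there are $z_t\in\mathbb C$, with $C^{-1}\le|z_t|\le C$, such that
\[
\|\Psi_N(t)-z_t\,\cI\cG(\cT_1\tilde u_t)\|\le CN^{-1/2},\qquad 0\le t\le t_* .
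\]
In setting (P), also $\|\Psi_N(t)-\Psi_N(t_*)\|\le CN^{-1/2}$ for $t_*\le t<1$.
\end{theorem}

\begin{proof}
\textbf{The cubic correction.} Let
\[
\chi=-\tfrac{\beta^2}6\,q^{\otimes3}(1-\Delta_{\R^6})^{-1}W^>\ph^{\otimes3}.
\]
By \eqref{eq:three} and \eqref{eq:Wbig}, $W^>\ph^{\otimes3}$ is $O(1)$ in $H^{-1/2}$ and $O(N^{1/2})$ in $L^2$. The operators $[\Delta,q]:L^2\to L^2$ and $h+\Delta:H^1\to L^2$ are bounded. Hence
\begin{equation}\label{eq:chi}
\|\chi\|_{H^{3/2}}+\|(h_1+h_2+h_3)\chi+f_3\|\le C,\qquad \|\chi\|_{H^2}+\|f_3\|\le CN^{1/2}.
\end{equation}
Moreover $\|\dot\chi\|\le C\kappa$. To see this we bound $\partial_t(W^>\ph^{\otimes3})$ in $H^{-2}$. The terms with $\dot\ph$ are covered by \eqref{eq:three}. With $r_{jl}=|x_j-x_l|$, the function $|\dot W|$ is bounded by a sum of permutations of
\[
C\big(\kappa r_{12}^{-3/2}+|\dot\zeta(x_1)|\big)\big(1+r_{13}^{-1}\big),\qquad\text{where }\|\dot\zeta\|_4\le C\kappa .
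\]
Put half of each singular power on $\ph^{\otimes3}$ and half on the test function $\psi$. Then use $\|r_{12}^{-3/4}r_{13}^{-1/2}\psi\|\le C\|\psi\|_{H^2(\R^6)}$.

\textbf{The approximate solution.} Put $\Phi=\cG(\tilde u)$ and
\[
\Xi=y_t\big(1+N^{-1/2}\Op(\chi)\big)\Phi,\qquad \Psi^\app=e^S\cI\Xi,\qquad \ii\dot y=\Big(E+E'+\tfrac12\int\kk^-\tilde u\Big)y .
\]
Since $\cT_1u_0=0$, Lemmas~\ref{lem:jas} and \ref{lem:reg} and \eqref{eq:gauss} allow us to choose $y_0$ so that $\|\Psi^\app(0)-\ph_0^{\otimes N}\|\le CN^{-1/2}$. By Lemmas~\ref{lem:gen} and \ref{lem:reg}, $C^{-1}\le|y_t|\le C$. By Lemma~\ref{lem:jas}, $\Psi^\app(t)$ is within $CN^{-1/2}$ of a vector $z_t\cI\cG(\cT_1\tilde u_t)$ as in the statement.

By \eqref{eq:leib}, \eqref{eq:QG} and Lemma~\ref{lem:gen}, we have $(\ii\partial_t-\tilde H)\cI\Xi=\cI(y\,\Xi'-\mathcal R\Xi)$, where
\begin{align*}
\Xi'={}&\tfrac12\big(1+N^{-1/2}\Op(\chi)\big)\Op\big(\cL\tilde u-F(\tilde u)\big)\Phi+N^{-1/2}\Op\big(\ii\dot\chi-(h_1+h_2+h_3)\chi-f_3\big)\Phi\\
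&-N^{-1/2}[Q,\Op(\chi)]\Phi-N^{-1}\Op(f_3)\Op(\chi)\Phi .
\end{align*}
The commutator is
\[
[Q,\Op(\chi)]\Phi=3\Op\big(\Sym(\kk^0+\tilde u\kk^-)_1\chi\big)\Phi+3\,a^*\Big(\iint\kk^-(x,x')\chi(x,x',\cdot)\Big)\Phi .
\]
Both kernels on the right are bounded in $L^2$, by \eqref{eq:chi} and Lemma~\ref{lem:gen}. Also $\tn{N^{-1/2}\Op(\chi)\Phi}_2\le C$. So \eqref{eq:gauss} and Lemmas~\ref{lem:gen} and \ref{lem:reg} give
\[
\int_0^{t_*}\|e^{\mu\cN}(y\,\Xi'-\mathcal R\Xi)\|\,dt\le CN^{-1/2}.
\]
With Lemmas~\ref{lem:conj} and \ref{lem:jas}(a), we conclude that
\begin{equation}\label{eq:res}
(\ii\partial_t-H)\Psi^\app=\mathrm{Err}-\alpha^2\sum_{j<l<m}W^<_{jlm}\Psi^\app,\qquad \int_0^{t_*}\|\mathrm{Err}\|\,dt\le CN^{-1/2}.
\end{equation}

\textbf{Triple collisions.} Let $L$ act on three particles and be bounded from $H^2$ to $L^2$. It changes $\cN$ by at most three. Also $\|\cI\psi_n\|_{H^2}\le C\|\psi_n\|_{H^2}$, as one sees by inserting $p_1+q_1$. By Lemma~\ref{lem:jas}(a),
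\begin{equation}\label{eq:crude}
\|e^SL\,\cI\Xi\|\le C_L\tn\Xi_2\le C_LN^{1/2}.
\end{equation}
Let $\vartheta=\prod_{j<l}(1-\theta(N^4r_{jl}))$, and let $\Psi'$ be the exact solution with datum $\vartheta\ph_0^{\otimes N}$. By unitarity, $\|\Psi'-\Psi_N\|\le CN^{-3}$. In the original frame, the magnetic gradient of this datum with respect to each particle has norm at most $CN^5$. That norm is conserved, by symmetry and conservation of energy. The diamagnetic inequality, and the dilation in Lemma~\ref{lem:pc} in setting (P), give $\|\nabla_1|\Psi'|\|\le CN^{17}$ on $[0,t_*]$. Hence $\|\fr^{-1}\Psi'\|\le CN^{17}$.

Since $|W^<|\le C\delta^{1/2}\fr^{-1}\fr^{-3/2}$, \eqref{eq:res} and \eqref{eq:crude} imply
\[
\frac d{dt}\|\Psi'-\Psi^\app\|^2\le2\|\Psi'-\Psi^\app\|\|\mathrm{Err}\|+CN\delta^{1/2}N^{17}N^{1/2}.
\]
The last term equals $CN^{-3/2}$. Integration proves the first claim.

\textbf{The remaining times in (P).} Let $\Psi^\sharp=\vartheta\Psi^\app(t_*)$. By \eqref{eq:crude},
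\[
\|\Psi^\sharp-\Psi^\app(t_*)\|^2\le N^2N^{-4}\|r_{12}^{-1/2}\Psi^\app(t_*)\|^2\le C/N .
\]
On the support of $\vartheta$ all distances are at least $N^{-4}/2$. So for every radius $R'$,
\[
|H_{N,R'}\Psi^\sharp|\le CN^{10}e^S\sum_j\big(|\cI\Xi|+|\nabla_j\cI\Xi|+|\Delta_j\cI\Xi|\big),
\]
and \eqref{eq:crude} gives $\|H_{N,R'}\Psi^\sharp\|\le CN^{23/2}$. During a time $N^{-12}$, the propagator therefore moves $\Psi^\sharp$ by at most $CN^{-1/2}$. By unitarity the same holds for $\Psi_N(t_*)$.
\end{proof}

\subsection{Conclusion}\label{sec:con}

\begin{lemma}[\textbf{Parity}]\label{lem:par}
Let $\Psi\in L^2_{\rm sym}(\R^{2N})$ be normalized. Suppose that $\langle\Psi,(\cN+1)\Psi\rangle\le M$ and $\|\one_{\cN\,\mathrm{odd}}\Psi\|^2\le M/N$. Then $\Tr|\gamma_\Psi^{(k)}-p^{\otimes k}|\le C_kM/N$.
\end{lemma}

\begin{proof}
Decompose with respect to $p^{\otimes k}$. Both diagonal blocks have trace norm $\Tr(1-p^{\otimes k})\gamma_\Psi^{(k)}\le kM/N$. The off-diagonal blocks have rank one. So it suffices to bound $\langle\Psi,O\Psi\rangle$ for $O=|\phi\rangle\langle\ph^{\otimes k}|$, where $\phi$ is a unit vector in the range of $q_1\cdots q_ap_{a+1}\cdots p_k$ and $a\ge1$. With $\Psi_n=\one_{\cN=n}\Psi$, symmetry gives
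\[
|\langle\Psi,O\Psi\rangle|\le\sum_n\|q_1\cdots q_a\Psi_{n+a}\|\|\Psi_n\|\le\sum_{n\le N-a}\Big(\frac{n+a}N\Big)^{a/2}\|\Psi_{n+a}\|\|\Psi_n\| .
\]
For $a\ge2$ this is at most $C_kM/N$. For $a=1$, one of $n$ and $n+1$ is odd, so the sum is at most $CN^{-1/2}\|\one_{\cN\,\mathrm{odd}}\Psi\|\|(\cN+1)^{1/2}\Psi\|\le CM/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
The vector $\cI\cG(\cT_1\tilde u_t)$ has only even components, and a bounded expectation of $\cN$. Since $\cN\le N$, Theorem~\ref{thm:norm} shows that Lemma~\ref{lem:par} applies to $\Psi_N(t)$ with $M\le C$. For $t>t_*$ in setting (P), we apply it with the condensate at time $t_*$, which is within $CN^{-12}$ of that at time $t$. Thus, for $0<R\le c$,
\begin{equation}\label{eq:smeared}
\Tr\Big|\gamma_N^{(k)}(t)-|\ph_t^{R,g}\rangle\langle\ph_t^{R,g}|^{\otimes k}\Big|\le\frac CN .
\end{equation}
By Theorem~\ref{thm:wp}, replacing $\ph^{R,g}$ with $\ph^{0,g}$ costs $CR^2$. Setting (F) gives (i). Setting (P) gives (ii), because $\mathcal U_t$ is unitary.

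For point-like anyons we let $R\to0$ at fixed $N$ and $t$. Then $g_{N,R}\to g_{N,0}$, so the one-body solutions converge. It remains to check that $H_{N,R}\to H_{N,0}$ in the strong resolvent sense.

The vectors $\psi_R=(H_{N,R}-\ii)^{-1}f$ have bounded norm and energy. Any weak limit point $\psi$ has a square integrable magnetic gradient away from the diagonals, and solves $(H_{N,0}-\ii)\psi=f$ there in the sense of distributions. By \cite[Theorem 5]{LS}, smooth functions with compact support away from the diagonals are dense, in the form norm, among all such finite-energy functions. Hence $\psi=(H_{N,0}-\ii)^{-1}f$. The convergence is strong, since $\|\psi_R\|^2=\im\langle f,\psi_R\rangle\to\|\psi\|^2$. So the unitary groups converge strongly, and our bounds, being uniform in $R$, pass to the limit.
\end{proof}

\appendix
\section{Sharpness of the Rate}\label{app:sharp}

We prove Theorem~\ref{thm:main}(iii), working in setting (F). Partial traces contract the trace norm, so we may take $k=1$.

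\subsection{The Term $1/N$}

At $t=0$, the formal limit of the kernel $\kk$ in \eqref{eq:v} is
\[
\kk_g^\infty=2\beta\,q\big[-\ii K_0(x-y)\cdot G+\beta\Gamma_0\,\ph_0(x)\ph_0(y)\big]\bar q+2g\,q\ph_0^2\bar q .
\]
Here $\Gamma_0(x,y)=\int\rho_0(z)K_0(z-x)\cdot K_0(z-y)\,dz$, the function $G$ is formed with $R=0$, and $\ph_0^2$ acts by multiplication.

We claim that $\kk_g^\infty\ne0$ for every $g\in[0,2\pi\beta]$. For $g>0$, the first term is compact and the second is not. If $\kk_0^\infty=0$, the kernel in brackets equals $f\otimes\ph_0+\ph_0\otimes f$ for some $f\in L^2$. Its restriction to $x=y+z$ is then bounded in $L^2_y$, uniformly for almost every $z$. By \eqref{eq:diff}, the same is true of $K_0\cdot G$. But
\[
\Gamma_0(y+z,y)\ge c\int_{|x-y|>2|z|}\frac{\rho_0(x)}{|x-y|^2}\,dx-C\longrightarrow\infty\qquad(z\to0)
\]
wherever $\ph_0(y)\ne0$. Fatou's lemma gives a contradiction.

By polarization and compactness in $g$, there are $c_0>0$ and finitely many unit vectors $f\in H^2\cap\{\ph_0\}^\perp$ such that, for each $g$, one of them has $|\langle f,\kk_g^\infty\bar f\rangle|\ge c_0$. Let $\ii\dot f_t=hf_t$ with $f_0=f$. We again display the dependence on $\ell$. From \eqref{eq:HLS}, \eqref{eq:delta} and $\|\ph^{R,g}_t-\ph_0\|_{H^{3/2}}\le Ct^{1/4}$, we get for $t\le\min(1,T)$
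\[
|\langle f_t,\kk_t\bar f_t\rangle-\langle f,\kk_g^\infty\bar f\rangle|\le C(t^{1/4}+R^{1/2})+C_\ell/N .
\]
Equation \eqref{eq:v} gives $\|v_t\|_\op\le C(t+\ell)$ and
\[
\ii\partial_t\langle f_t,v_t\bar f_t\rangle=\langle f_t,\kk_t\bar f_t\rangle+O(t+\ell^{1/2}).
\]
Choose $t_0$ small, then $\ell$ small, then $R$ and $1/N$ small. We obtain $\|v_{t_0}\|_\op\ge c_0t_0/2$, and so $\|\cT_1\tilde u_{t_0}\|\ge c_0t_0/4$. By Theorem~\ref{thm:norm}, $\|\one_{\cN=2}\Psi_N(t_0)\|\ge c$.

Thus $\gamma=\gamma_N^{(1)}(t_0)$ satisfies $\langle\ph,\gamma\ph\rangle\le1-c/N$, while its other blocks are $O(1/N)$ by \eqref{eq:smeared}. Its largest eigenvalue is therefore at most $1-c/N+C/N^2$. For large $N$,
\begin{equation}\label{eq:depl}
\inf_{\|\phi\|=1}\Tr\big|\gamma_N^{(1)}(t_0)-|\phi\rangle\langle\phi|\big|\ge\frac cN .
\end{equation}
This bound also passes to the limit $R\to0$.

\subsection{The Term $R^2$}

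Write $\phi_t=\ph_t^{0,g}$. Convolution with $R^{-2}(K_R-K_0)$ is uniformly bounded from $H^{\sigma+1}$ to $H^\sigma$, and converges strongly to $\frac\pi4\nabla^\perp$. As $(R,t)\to0$, uniformly in $g$, the vector $R^{-2}(h_R[\phi_t]-h_0[\phi_t])\phi_t$ therefore converges weakly in $L^2$ to
\[
w=\frac{\pi\beta}2\Big(-\ii\nabla^\perp\rho\cdot D\ph_0-(\nabla^\perp\cdot J)\ph_0-\beta\big(K_0*(\rho\nabla^\perp\rho)\big)\ph_0\Big),
\]
where all quantities are taken at $t=0$ and $R=0$. Let $b=-\ii\,\overline{D\ph_0}^{\,\perp}\cdot D\ph_0$. Then
\[
-\ii\nabla^\perp\rho\cdot D\ph_0=b\,\ph_0,\qquad \nabla^\perp\cdot J=b+2\pi\beta\rho^2,\qquad K_0*(\rho\nabla^\perp\rho)=\pi\rho^2 .
\]
Hence $w=-\frac32\pi^2\beta^2|\ph_0|^4\ph_0$. This is not a multiple of $\ph_0$, because $\ph_0$ is continuous and square integrable.

Let $f\in H^2\setminus\{0\}$ be the component of $w$ orthogonal to $\ph_0$. Let $\ii\dot f_t=h_0[\phi_t]f_t$ with $f_0=f$, so that $f_t\perp\phi_t$. By Lemma~\ref{lem:h}(b) and Theorem~\ref{thm:wp},
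\[
\ii\partial_t\langle f_t,\ph_t^{R,g}\rangle=\big\langle f_t,(h_R[\phi_t]-h_0[\phi_t])\phi_t\big\rangle+O(tR^2)=R^2\big(\|f\|^2+o(1)\big)
\]
as $(R,t)\to0$. At a small fixed time, the projections onto $\ph_t^{R,g}$ and $\phi_t$ are thus at trace distance at least $cR^2$. With \eqref{eq:smeared}, this gives $\mathcal D_{N,R}(T)\ge cR^2-C/N$. Combining this with $\mathcal D_{N,R}(T)\ge c/N$ from \eqref{eq:depl} proves (iii).\qed

\begin{thebibliography}{99}\small
\bibitem{ALG} A. Ataei, D. Lundholm and T. Girardot, \emph{Microscopic derivation of the stationary Chern--Simons--Schr\"odinger equation for almost-bosonic anyons}, arXiv:2504.17488.
\bibitem{BBS} L. Berg\'e, A. de Bouard and J.-C. Saut, \emph{Blowing up time-dependent solutions of the planar, Chern--Simons gauged nonlinear Schr\"odinger equation}, Nonlinearity 8 (1995).
\bibitem{BJW} D. Bresch, P.-E. Jabin and Z. Wang, \emph{Mean field limit and quantitative estimates with singular attractive kernels}, Duke Math. J. 172 (2023).
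\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980).
\bibitem{COS} C. Caraci, J. Oldenburg and B. Schlein, \emph{Quantum fluctuations of many-body dynamics around the Gross--Pitaevskii equation}, arXiv:2308.11687.
\bibitem{CLS} L. Chen, J. O. Lee and B. Schlein, \emph{Rate of convergence towards Hartree dynamics}, J. Stat. Phys. 144 (2011).
\bibitem{DL} C. Dietze and J. Lee, \emph{Uniform in time convergence to Bose--Einstein condensation for a weakly interacting Bose gas with an external potential}, arXiv:2206.15279.
\bibitem{Dy} F. J. Dyson, \emph{General theory of spin-wave interactions}, Phys. Rev. 102 (1956).
\bibitem{Gi} T. Girardot, \emph{Average field approximation for almost bosonic anyons in a magnetic field}, J. Math. Phys. 61 (2020).
\bibitem{GL} T. Girardot and J. Lee, \emph{Derivation of the Chern--Simons--Schr\"odinger equation from the dynamics of an almost-bosonic-anyon gas}, arXiv:2412.13080.
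\bibitem{GMM} M. Grillakis, M. Machedon and D. Margetis, \emph{Second-order corrections to mean field evolution of weakly interacting bosons. I}, Comm. Math. Phys. 294 (2010).
\bibitem{He} K. Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Comm. Math. Phys. 35 (1974).
\bibitem{JP} R. Jackiw and S.-Y. Pi, \emph{Classical and quantal nonrelativistic Chern--Simons theory}, Phys. Rev. D 42 (1990).
\bibitem{Ka} T. Kato, \emph{Abstract Differential Equations and Nonlinear Mixed Problems}, Lezioni Fermiane, Pisa, 1985.
\bibitem{LT} J. Lee and A. Triay, \emph{Gross--Pitaevskii dynamics for almost-bosonic anyons}, arXiv:2612.16663.
\bibitem{LNS} M. Lewin, P. T. Nam and B. Schlein, \emph{Fluctuations around Hartree states in the mean-field regime}, Amer. J. Math. 137 (2015).
\bibitem{Lim} Z. M. Lim, \emph{Large data well-posedness in the energy space of the Chern--Simons--Schr\"odinger system}, J. Differential Equations 264 (2018).
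\bibitem{LR} D. Lundholm and N. Rougerie, \emph{The average field approximation for almost bosonic extended anyons}, J. Stat. Phys. 161 (2015).
\bibitem{LS} D. Lundholm and J. P. Solovej, \emph{Local exclusion and Lieb--Thirring inequalities for intermediate and fractional statistics}, Ann. Henri Poincar\'e 15 (2014).
\bibitem{MPP} D. Mitrouskas, S. Petrat and P. Pickl, \emph{Bogoliubov corrections and trace norm convergence for the Hartree dynamics}, Rev. Math. Phys. 31 (2019).
\bibitem{Ou} S. Ouvry, \emph{$\delta$-perturbative interactions in the Aharonov--Bohm and anyons models}, Phys. Rev. D 50 (1994).
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{Vi} F. L. A. Visconti, \emph{Average-field approximation for dilute almost-bosonic anyons}, arXiv:2507.01102.
\bibitem{Wu} T. T. Wu, \emph{Some nonequilibrium properties of a Bose system of hard spheres at extremely low temperatures}, J. Math. Phys. 2 (1961).
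\end{thebibliography}
\end{document}
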